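\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thm-restate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{Complexity of Equilibria in Two-Candidate Elections\\ with Costly Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of computing equilibrium turnout in the pivotal-voter model. Two candidates compete under simple majority, and each voter's preferred candidate and cost of voting are drawn privately and independently from a known, voter-specific distribution. For every fixed $c>0$, finding a $2^{-n^c}$-approximate Bayesian Nash equilibrium among $n$ voters is PPAD-complete. To our knowledge, no hardness result was previously known for this model. We also give an efficient approximation scheme whose dependence on the error $\eps$ is $(1/\eps)^{O(\log(1/\eps))}$. Hence the hardness does not extend to inverse-polynomial error unless PPAD has quasi-polynomial algorithms.
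\end{abstract}

\section{Introduction}

Voting takes time, and one ballot changes the outcome only when the other ballots are tied or nearly tied \cite{Dow57,RO68}. The \emph{pivotal-voter model} of Ledyard and of Palfrey and Rosenthal \cite{PR83,Led84,PR85} turns this observation into a game. Each citizen weighs her cost of voting against her probability of being pivotal, and that probability is determined by everyone else's decisions. The model is the standard game-theoretic account of turnout. It has been used to evaluate compulsory voting and opinion polls \cite{Bor04,GG07,KP09}, and it has been tested in the laboratory and on referendum data \cite{LP07,CCM08}. All of these uses begin by solving for an equilibrium.

We ask how hard that step is. There are two candidates and $n$ voters. The type of a voter consists of her preferred candidate and her cost of voting. Types are private and independent, and their distributions are common knowledge. Each voter either votes for her candidate or abstains. The candidate with more votes wins, and a fair coin breaks ties. In a Bayesian Nash equilibrium (BNE), a voter turns out exactly when her cost is at most half the probability that her ballot makes or breaks a tie. Section~\ref{sec:pre} gives the formal model.

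Most analyses assume one or two classes of identically distributed voters, and a symmetric equilibrium then solves one or two equations. When each voter has her own distribution, an equilibrium is a fixed point in dimension $2n$. One might still expect an efficient algorithm. The payoffs are fixed by the majority rule, all ballots count equally, there is no network, and voters interact only through one integer, the margin of victory. We show that the problem is nevertheless as hard as finding a Nash equilibrium of a general game.

\subsection{Our results}

Our main theorem classifies the problem when the distributions are given by piecewise-constant densities.

\begin{restatable}[Hardness]{theorem}{Hardness}\label{thm:hard}
For every fixed $c>0$, finding an $\eps$-approximate BNE of a two-candidate election with $n$ voters is PPAD-complete for $\eps=2^{-n^c}$.
\end{restatable}

In the hard instances, each voter's density is at most $4$ and has at most four nonzero pieces. Her preferred candidate can be predicted with probability $1-2^{-n^{\Omega(1)}}$. The proof does use the remaining uncertainty, and it leaves open the hardness of the special case in which preferences are commonly known.

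The second theorem shows that a very small error is needed for hardness.

\begin{restatable}[Efficient PTAS]{theorem}{PTAS}\label{thm:ptas}
Given a two-candidate election of description length $L$ and $\eps\in(0,1/2)$, one can compute an $\eps$-approximate BNE in time $\poly(L)\cdot(1/\eps)^{O(\log(1/\eps))}$.
\end{restatable}

This is polynomial for $\eps\ge 2^{-O(\sqrt{\log n})}$ and quasi-polynomial for $\eps\ge 2^{-\poly(\log n)}$. We prove hardness for the weaker, ex-ante notion of approximation, and the algorithm achieves the stronger, interim notion.

\subsection{Related work}

\paragraph{Costly voting}
Palfrey and Rosenthal studied the participation game first with complete information \cite{PR83} and then with private costs \cite{PR85}. In the models of Ledyard \cite{Led84} and B\"orgers \cite{Bor04}, preferences are private as well. We use this version and drop the assumption of identical distributions. Work in economics has concentrated on existence, uniqueness, welfare and large electorates; see also \cite{GG07,KP09,TY10}.

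In computational social choice, Desmedt and Elkind \cite{DE10} and Elkind et al.\ \cite{EMOS15} prove NP-hardness results for pure equilibria of plurality voting with abstention. Elkind \cite{Elk26} proves PSPACE-completeness for a sequential version with restricted ballots. These results assume complete information and an unbounded number of candidates. Thompson et al.\ \cite{TLLR13} compute equilibria of plurality elections numerically, and Meir \cite{Mei18} surveys the area.

\paragraph{Equilibrium computation}
The class PPAD \cite{Pap94} captures Nash equilibria of normal-form games \cite{DGP09,CDT09}. The games closest to ours are anonymous games, in which payoffs depend only on how many players choose each action. Chen, Durfee and Orfanou \cite{CDO15} proved them PPAD-complete at exponentially small error with seven actions, and Liu \cite{Liu26} recently reduced this to two. In those problems every player has her own table of payoffs, into which a reduction can write its instance. An election has no such tables, so these results do not apply to it. Approximation schemes for anonymous games appear in \cite{DP15,DKS16a,DKS16b,DDKT16}. Theorem~\ref{thm:ptas} adapts the Fourier method and dynamic program of Diakonikolas, Kane and Stewart \cite{DKS16a,DKS16b}.

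We reduce from min-max optimization over a box. Its PPAD-hardness was proved by Bernasconi and Castiglioni \cite{BC26}, after the case of coupled constraints in \cite{DSZ21}. We need the version for quadratic objectives, due to Bernasconi, Castiglioni, Celli and Hollender \cite{BCCH26}; see also Anagnostides et al.\ \cite{APSY26}. We also use a technique of Chen and Peng \cite{CP23} for first-price auctions: make every non-null action rare, confine the strategic probability mass to a short interval, and expand to first order. Their reduction stores its instance in the tie-breaking rule, whereas our tie-breaking rule is fixed. Separating players by geometric scales also appears in \cite{CDO15}.

\subsection{Technical overview}

A reduction faces two obstacles. First, every pivot probability is a partial derivative of one function, the probability that a given candidate wins. Influence between voters is therefore reciprocal, which prevents a direct simulation of directed gates. Starting from min-max optimization removes this obstacle. Second, the input has no parameter attached to a pair of voters. If voting is rare, then to leading order every voter discourages each of her allies by the same amount and has no effect on her opponents. We must find an arbitrary weighted graph in the lower-order terms.

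\paragraph{Technical highlight: Voters as edges}
Describe a ballot in $\{-1,0,1\}$ by its generating function. We fix $K$ elementary factors, called \emph{nodes}, each of the form $1+\alpha(z-1)$ or $1+\alpha(z^{-1}-1)$. The product of one factor of each kind is again the generating function of a single ballot. It belongs to a voter who might support either candidate. By partial fractions, a small change in her turnout has the same first-order effect as a change at her two nodes. In turn, her pivot probability responds to a linear combination of two signals, one for each node. Such a voter acts as an edge, and we may place edges between any two nodes of opposite kinds.

\paragraph{Turning interaction into a constraint}
Let $\xi\in\R^K$ be the total change at the nodes. The signals are $H\xi$, for a dense matrix $H$ that we cannot design. We make voters so sensitive to their signals that $H\xi$, and hence $\xi$, should nearly vanish. The entries of $H$ then drop out, and the equations $\xi\approx0$ become the first-order conditions of a quadratic min-max problem of our choice. A voter's own turnout contributes to the signals but not to her pivot probability, and this would normally limit her sensitivity. The discrepancy has a sign that allows us to cancel it exactly in her cost distribution.

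\paragraph{Excluding other equilibria}
The matrix $H$ is indefinite, even among nodes of one kind. So there could be equilibria in which $\xi$ is large and voters sit at the ends of their ranges. We list the nodes with the two candidates alternating, and prove that the pivots of Gaussian elimination on $H$ then alternate in sign as well. Each node gets one voter whose range is much larger than all ranges at later nodes. The sign pattern makes this voter's feedback negative once the earlier signals are small, and an induction bounds all the signals.

\section{Preliminary}\label{sec:pre}

\paragraph{Notation.}
Let $[n]=\{1,\dots,n\}$. The expression $x=y\pm\eps$ means $|x-y|\le\eps$. For $w\ge0$, let $\T_w(x)=\min\{\max\{x,-w\},w\}$.

\subsection{Model}

The candidates are $+1$ and $-1$, abbreviated $+$ and $-$. Voter $i\in[n]$ has a private type $(\sigma,c)$, where $\sigma\in\{+,-\}$ is her \emph{side} and $c\in[0,1]$ is her cost. Types are independent. The input lists the functions
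\[
F_i^\sigma(c)=\Pr[\text{voter $i$ has side $\sigma$ and cost at most $c$}].
\]
They are continuous and piecewise linear with rational breakpoints and values, and $F_i^\sigma(0)=0$. Their slopes are the \emph{densities}.

A voter of side $\sigma$ casts the ballot $X_i=\sigma$ or abstains, in which case $X_i=0$. As usual we omit voting for the opponent, which is weakly dominated by abstaining. The winner is $\sgn(\sum_iX_i)$, or a uniformly random candidate if the sum is zero. A voter receives $1$ if her side wins, and she pays her cost if she votes.

\paragraph{Strategies and equilibria.}
Let $p_i^\sigma=\Pr[X_i=\sigma]$, and call $p$ the \emph{turnout vector}. By voting, a voter of side $\sigma$ raises her candidate's chance of winning by the \emph{gain}
\[
\pi_i^\sigma(p)=\frac12\Pr\Big[\sum_{j\ne i}X_j\in\{0,-\sigma\}\Big]\in[0,1/2].
\]
Her best response is to vote when her cost is at most this gain. A strategy is accordingly a pair of cutoffs $(\tau_i^+,\tau_i^-)\in[0,1]^2$, under which type $(\sigma,c)$ votes if $c\le\tau_i^\sigma$. Thus $p_i^\sigma=F_i^\sigma(\tau_i^\sigma)$.

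\begin{definition}[$\eps$-approximate BNE]
A profile $\tau$ is an \emph{$\eps$-approximate BNE} if no voter can raise her expected utility, averaged over all types, by more than $\eps$ by changing her strategy.
\end{definition}

\begin{definition}[Interim $\eps$-BNE]
A profile $\tau$ with turnout vector $p$ is an \emph{interim $\eps$-BNE} if $\tau_i^\sigma=\pi_i^\sigma(p)\pm\eps$ for all $i$ and $\sigma$.
\end{definition}

In an interim $\eps$-BNE every type loses at most $\eps$, so it is also an $\eps$-approximate BNE. Appendix~\ref{app} proves the following standard facts.

\begin{lemma}\label{lem:std}
\leavevmode
\begin{enumerate}
\item Any two turnout vectors satisfy $|\pi_i^\sigma(p)-\pi_i^\sigma(p')|\le\frac12\|p-p'\|_1$.
\item An interim $0$-BNE exists. Finding an interim $\eps$-BNE, with $\eps>0$ given in binary, is in PPAD.
\item If all densities are at most $4$, then in every $\eps$-approximate BNE we have $p_i^\sigma=F_i^\sigma(\pi_i^\sigma(p))\pm\sqrt{8\eps}$ for all $i$ and $\sigma$.
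\end{enumerate}
\end{lemma}

\paragraph{Generating functions.}
Put $u_+=z-1$ and $u_-=z^{-1}-1$, so that $u_+u_-=-u_+-u_-$. The probability generating function (pgf) of $X_i$ is $q_i=1+p_i^+u_++p_i^-u_-$. Let $\Lambda$ be the linear functional on Laurent polynomials with $\Lambda(z^k)=\sgn(k)/2$. If $\Psi$ is the pgf of a bounded integer random variable $S$, direct expansion gives
\begin{align}
\sigma\Lambda(u_\sigma\Psi)&=\tfrac12\big(\Pr[S=0]+\Pr[S=-\sigma]\big),\label{eq:first}\\
-\sigma\Lambda(u_\sigma^2\Psi)&=\tfrac12\big(\Pr[S=0]-\Pr[S=-2\sigma]\big),\label{eq:second}\\
\Lambda(u_+u_-\Psi)&=\tfrac12\big(\Pr[S=1]-\Pr[S=-1]\big).\label{eq:mixed}
\end{align}
In particular, $\pi_i^\sigma(p)=\sigma\Lambda(u_\sigma\prod_{j\ne i}q_j)$.

\section{PPAD-hardness}\label{sec:hard}

This section proves the main theorem.

\Hardness*

Membership follows from Lemma~\ref{lem:std}. Section~\ref{sec:con} defines a family of elections, leaving one response function per voter unspecified. Section~\ref{sec:basic} analyzes the whole family. Section~\ref{sec:red} chooses the response functions so that they encode a min-max problem.

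\subsection{Construction of elections}\label{sec:con}

\paragraph{Nodes.}
Let $K\ge4$ be even. For each \emph{node} $r\in[K]$, define
\[
\sigma_r=(-1)^{r+1},\qquad \alpha_r=\frac{r}{K^3\,8^K},\qquad g_r=1+\alpha_ru_{\sigma_r}.
\]
Thus $g_r$ is the pgf of a ballot that equals $\sigma_r$ with probability $\alpha_r$ and is zero otherwise.

\paragraph{Voters.}
There are two kinds of \emph{active} voters. Each active voter $j$ has a \emph{main side} $\sigma_j$ and a \emph{reference pgf} $\bar q_j=1+\bar p_j^+u_++\bar p_j^-u_-$.
\begin{itemize}
\item Each node $r$ has a \emph{node voter}, also called $r$, with main side $\sigma_r$ and $\bar q_r=g_r$.
\item Each ordered pair $(r,k)$ of nodes with $\sigma_r\ne\sigma_k$ has an \emph{edge voter} $j=(r,k)$, with main side $\sigma_j=\sigma_r$ and
\[
\bar q_j=g_rg_k=1+\alpha_r(1-\alpha_k)u_{\sigma_r}+\alpha_k(1-\alpha_r)u_{\sigma_k}.
\]
\end{itemize}
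For padding we also allow any number of \emph{idle} voters, who have side $+$ and a cost uniform on $[3/4,1]$. Let $n$ count all voters. Sums and products over voters in this section range over the active ones unless stated otherwise.

The reference pgf of the whole electorate is
\[
\Phi=\prod_j\bar q_j=\prod_{r\in[K]}g_r^{K+1}.
\]
A \emph{subproduct} is a product of some of these $K(K+1)$ factors. Since $(K+1)\sum_r\alpha_r\le8^{-K}$, we have $\|\bar p\|_1\le 8^{-K}$, and
\begin{equation}\label{eq:rare}
\text{every subproduct is the pgf of a variable $S$ with }\Pr[S\ne0]\le8^{-K}.
\end{equation}
For each active voter, define the rational function $\phi_j=u_{\sigma_j}/\bar q_j$ and the numbers
\[
\bar\pi_j=\sigma_j\Lambda(\Phi\phi_j),\qquad h_j=-\sigma_j\Lambda(\Phi\phi_j^2).
\]
Both $\Phi/\bar q_j$ and $\Phi/\bar q_j^{\,2}$ are subproducts. Hence \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:rare} give $\bar\pi_j,h_j\in[0.49,0.5]$.

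\paragraph{Type distributions.}
Fix parameters $\kappa,\theta\in(0,1/10]$. For each active voter, fix a \emph{response function} $\rho_j:\R\to\R$ that is continuous, nondecreasing, piecewise linear, and constant on each of $(-\infty,-4]$ and $[4,\infty)$. Set
\begin{equation}\label{eq:param}
P=1+\sum_j\max_s|\rho_j(s)|,\qquad \omega=\frac{\alpha_1\kappa\theta}{8P^2},\qquad
c_j(s)=\bar\pi_j+\omega\kappa s+\omega h_j\rho_j(s).
\end{equation}
Since $h_j>0$, the map $c_j$ is an increasing piecewise-linear bijection of $\R$. It sends $[-4,4]$ into $(1/4,3/4)$. The type distribution of voter $j$, with $\sigma=\sigma_j$, has four parts.
\begin{enumerate}
\item Side $-\sigma$ and cost uniform on $[0,1/4]$, with mass $\bar p_j^{-\sigma}$.
\item Side $\sigma$ and cost uniform on $[0,1/4]$, with mass $\bar p_j^{\sigma}+\omega\rho_j(-4)$.
\item Side $\sigma$ and cost in $[c_j(-4),c_j(4)]$, where $[c_j(-4),c_j(s)]$ has mass $\omega(\rho_j(s)-\rho_j(-4))$.
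\item Side $\sigma$ and cost uniform on $[3/4,1]$, with all the remaining mass.
\end{enumerate}
The masses are nonnegative because $\omega P\le\alpha_1/2\le\bar p_j^{\sigma}$ and $\|\bar p\|_1+\omega P<1$. The density in the third part is $\rho_j'/(\kappa+h_j\rho_j')\le1/h_j$, so all densities are at most $4$. By construction,
\begin{equation}\label{eq:cdf}
F_j^{-\sigma_j}(c)=\bar p_j^{-\sigma_j}\quad\text{and}\quad
F_j^{\sigma_j}(c)=\bar p_j^{\sigma_j}+\omega\rho_j\big(c_j^{-1}(c)\big)\qquad\text{for all }c\in[1/4,3/4].
\end{equation}

\subsection{Basic properties}\label{sec:basic}

For each node let $U_r=u_{\sigma_r}/g_r$. This function has exactly one pole. The pole is at $1-1/\alpha_r<-1$ if $r$ is odd, and at $-\alpha_r/(1-\alpha_r)\in(-1,0)$ if $r$ is even. These poles are distinct, so $U_1,\dots,U_K$ are linearly independent. The first lemma expresses every $\phi_j$ in this basis.

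\begin{lemma}[Partial fractions]\label{lem:pf}
A node voter has $\phi_r=U_r$. An edge voter $j=(r,k)$ has
\[
\phi_j=\frac{(1-\alpha_r)U_r+\alpha_kU_k}{1-\alpha_r-\alpha_k}.
\]
\end{lemma}
\begin{proof}
The first claim is the definition. For the second, write $u=u_{\sigma_r}$ and $v=u_{\sigma_k}$. The numerator multiplied by $g_rg_k$ is
\[
(1-\alpha_r)u(1+\alpha_kv)+\alpha_kv(1+\alpha_ru)=(1-\alpha_r)u+\alpha_kv+\alpha_kuv=(1-\alpha_r-\alpha_k)u,
\]
where the last step uses $uv=-u-v$.
\end{proof}

From now on we identify $\phi_j$ with its coordinate vector $(\phi_{j,1},\dots,\phi_{j,K})\in\R^K$. For a node voter this is a standard basis vector. For an edge voter $(r,k)$ it is positive at $r$ and $k$ and zero elsewhere. In both cases $\|\phi_j\|_1\le3/2$.

Define the symmetric matrix $H\in\R^{K\times K}$ by $H_{rk}=\Lambda(\Phi U_rU_k)$. Then $\Lambda(\Phi\phi_i\phi_j)=\ip{\phi_i}{H\phi_j}$. Equations \eqref{eq:second} and \eqref{eq:mixed} give $|H_{rk}|\le1/2$. Let $H_{[r]}$ be the leading $r\times r$ submatrix of $H$, with $\det H_{[0]}=1$.

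\begin{lemma}[Alternating pivots]\label{lem:pivot}
For every $r\in[K]$, the matrix $H_{[r]}$ is nonsingular, and $d_r=\det H_{[r]}/\det H_{[r-1]}$ satisfies $\sigma_rd_r<0$.
\end{lemma}
\begin{proof}
It suffices to show that $\det H_{[r]}$ is nonzero and has sign $(-1)^{\lceil r/2\rceil}$.

Let $D=g_1\cdots g_r$. Consider the space of Laurent polynomials that vanish at $z=1$ and have all exponents between $-\lfloor r/2\rfloor$ and $\lceil r/2\rceil$. It has dimension $r$, and it has the basis
\[
u_+z^a,\qquad a\in J=\{-\lfloor r/2\rfloor,\dots,\lceil r/2\rceil-1\}.
\]
The functions $DU_1,\dots,DU_r$ lie in this space and are independent, so they form a second basis. Let $\Psi=\Phi/D^2$, which is a subproduct. In the second basis, the bilinear form $(A,B)\mapsto2\Lambda(\Psi AB)$ has matrix $2H_{[r]}$. So $\det H_{[r]}$ has the same sign as $\det N$, where
\[
N_{ab}=2\Lambda(\Psi u_+^2z^{a+b}),\qquad a,b\in J.
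\]

Let $S$ have pgf $\Psi$. By \eqref{eq:second}, $N$ is the expectation of $N^{(S)}$, where
\[
N^{(s)}_{ab}=\mathbf 1[a+b+s=-2]-\mathbf 1[a+b+s=0].
\]
To compute $\det N^{(0)}$, reverse the order of its columns. This multiplies the determinant by $(-1)^{\lfloor r/2\rfloor}$.
\begin{itemize}
\item If $r$ is even, the reversal is $b\mapsto-1-b$. The resulting matrix has $1$ just above the diagonal, $-1$ just below it, and zeros elsewhere. Its determinant is $1$.
\item If $r$ is odd, the reversal is $b\mapsto-b$. The resulting matrix is upper triangular with $-1$ on the diagonal. Its determinant is $-1$.
\end{itemize}
In both cases $\det N^{(0)}=(-1)^{\lceil r/2\rceil}$.

Every row of $N$ and of each $N^{(s)}$ has $\ell_1$-norm at most $2$. By \eqref{eq:rare}, every row of $N-N^{(0)}$ has $\ell_1$-norm at most $4\cdot8^{-K}$. Replacing one row at a time and applying Hadamard's inequality gives
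\[
|\det N-\det N^{(0)}|\le r\cdot2^{r-1}\cdot4\cdot8^{-K}<1.
\]
Hence $\det N$ has the same sign as $\det N^{(0)}$.
\end{proof}

The next lemma translates an equilibrium into a system of piecewise-linear equations.

\begin{lemma}[Linearization]\label{lem:lin}
Let $\eps\le(\omega\kappa\theta/(6n))^2$, and let $p$ be the turnout vector of an $\eps$-approximate BNE. Define
\[
s_j=c_j^{-1}\big(\pi_j^{\sigma_j}(p)\big),\qquad x_j=\rho_j(s_j),\qquad \xi=\sum_jx_j\phi_j,\qquad y=\frac{H\xi}{\kappa}.
\]
Then $s_j=\sigma_j\ip{\phi_j}{y}\pm\theta$ for every active voter $j$.
\end{lemma}
\begin{proof}
For all $n$ voters, let $\hat p_i^\sigma=F_i^\sigma(\pi_i^\sigma(p))$ be the turnout under exact best responses. Lemma~\ref{lem:std}(3) gives
\begin{equation}\label{eq:close}
\|p-\hat p\|_1\le2n\sqrt{8\eps}\le\omega\kappa\theta.
\end{equation}
Gains never exceed $1/2$, so no type with cost in $[3/4,1]$ votes under $\hat p$. In particular idle voters do not vote under $\hat p$, and $\|p\|_1\le8^{-K}+\omega P+\omega\kappa\theta\le1/2$. Under $p$, therefore, nobody votes with probability at least $1/2$, and every gain lies in $[1/4,1/2]$. By \eqref{eq:cdf}, the pgf of an active voter $i$ under $\hat p$ is
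\[
\bar q_i+\omega x_iu_{\sigma_i}=\bar q_i(1+\omega x_i\phi_i).
\]
Consequently,
\[
\pi_j^{\sigma_j}(\hat p)=\sigma_j\Lambda\Big(\Phi\phi_j\prod_{i\ne j}(1+\omega x_i\phi_i)\Big).
\]

Expand the product over subsets $I$ of the active voters other than $j$. The empty set contributes $\bar\pi_j$. The singletons contribute
\[
\omega\sigma_j\sum_{i\ne j}x_i\ip{\phi_j}{H\phi_i}
=\omega\sigma_j\ip{\phi_j}{H\xi}+\omega h_jx_j
=\omega\kappa\sigma_j\ip{\phi_j}{y}+\omega h_jx_j.
\]
For a general $I$, the function $\Phi\phi_j\prod_{i\in I}\phi_i$ is a pgf times $|I|+1$ factors $u_\pm$. Its coefficients have $\ell_1$-norm at most $2^{|I|+1}$, so its image under $\Lambda$ is at most $2^{|I|}$ in absolute value. The sets with $|I|\ge2$ therefore contribute at most $e^{2\omega P}-1-2\omega P\le4\omega^2P^2\le\omega\kappa\theta/2$ in absolute value.

By Lemma~\ref{lem:std}(1) and \eqref{eq:close}, replacing $\hat p$ by $p$ changes the gain by at most $\omega\kappa\theta/2$. Thus
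\[
\pi_j^{\sigma_j}(p)=\bar\pi_j+\omega\kappa\sigma_j\ip{\phi_j}{y}+\omega h_jx_j\pm\omega\kappa\theta.
\]
The left side equals $c_j(s_j)=\bar\pi_j+\omega\kappa s_j+\omega h_jx_j$. The terms $\bar\pi_j$ and $\omega h_jx_j$ cancel, and dividing by $\omega\kappa$ gives the claim.
\end{proof}

\subsection{Reduction from min-max optimization}\label{sec:red}

\begin{definition}[Quadratic min-max]
An instance consists of a polynomial $Q(t_1,\dots,t_K)$ of degree at most two with rational coefficients, signs $\sigma_1,\dots,\sigma_K\in\{+1,-1\}$, and a rational $\delta\in(0,1]$. Coordinates of sign $+1$ minimize $Q$ and the others maximize it. The task is to find a \emph{$\delta$-stationary point}, that is, a point $t\in[-1,1]^K$ with
\begin{equation}\label{eq:stat}
\sigma_r\,\partial_rQ(t)\,(t'-t_r)\ge-\delta\qquad\text{for all }r\in[K]\text{ and }t'\in[-1,1].
\end{equation}
\end{definition}

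\begin{theorem}[\cite{BCCH26}; see also \cite{APSY26}]\label{thm:minmax}
Quadratic min-max is PPAD-hard.\footnote{An affine change of variables between $[0,1]^K$ and $[-1,1]^K$ preserves \eqref{eq:stat}. The other usual forms of approximate stationarity, which sum over the coordinates or use a projected gradient step, follow from \eqref{eq:stat} with a polynomially smaller $\delta$.}
\end{theorem}

Edge voters join only nodes of opposite signs, so we first remove the products of two different variables of the same sign.

\begin{lemma}[Bipartite form]\label{lem:bip}
Quadratic min-max remains PPAD-hard under the following restrictions: $K\ge4$ is even, $\sigma_r=(-1)^{r+1}$, the polynomial $Q$ does not depend on $t_1$ or $t_2$, and $Q$ has no monomial $t_rt_k$ with $r\ne k$ and $\sigma_r=\sigma_k$.
\end{lemma}
\begin{proof}
Scale $Q$ and $\delta$ down so that all coefficients have absolute value at most $1$. Let $m\ge1$ bound the number of monomials. For each monomial $a\,t_rt_k$ with $r\ne k$ and $\sigma_r=\sigma_k=\sigma$, introduce a new variable $t_*$ of sign $-\sigma$, and add to $Q$ the term
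\[
-2\sigma|a|(t_*-\ell)^2,\qquad\text{where }\ell=\frac{t_r+\sgn(\sigma a)\,t_k}{2}\in[-1,1].
\]
This cancels the monomial. It creates only squares and products of variables of opposite signs.

Consider a $\delta'$-stationary point of the new polynomial. Condition \eqref{eq:stat} for $t_*$, with $t'=\ell$, gives $4|a|(t_*-\ell)^2\le\delta'$. So the added term changes the partial derivative in each original variable by at most $2|a||t_*-\ell|\le\sqrt{\delta'}$. The original coordinates therefore form a $(\delta'+2m\sqrt{\delta'})$-stationary point of $Q$, and $\delta'=(\delta/(3m))^2$ suffices. Adding unused variables and renumbering gives the other restrictions.
\end{proof}

Fix an instance of this form, and use its coordinates as the nodes. Let $f_r$ be the coefficient of the linear term $t_r$ in $Q$, and let $E$ be the set of edge voters.

\begin{lemma}[Edge weights]\label{lem:weights}
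In polynomial time one can compute rationals $\gamma_j\ge0$, for $j\in E$, such that for all $t$ with $t_1=t_2=0$ and all $r\ge3$,
\[
\partial_rQ(t)=f_r+\sum_{j\in E}\sigma_j\gamma_j\ip{\phi_j}{t}\phi_{j,r}.
\]
\end{lemma}
\begin{proof}
It suffices to make $\frac12\sum_{j\in E}\sigma_j\gamma_j\ip{\phi_j}{t}^2$ equal the degree-two part of $Q$ on the subspace $t_1=t_2=0$. Start with all weights zero.

Let $r,k\ge3$ have opposite signs. The monomial $t_rt_k$ occurs only in the squares for $j=(r,k)$ and $j=(k,r)$, and it has a positive coefficient in both. These two voters have opposite signs $\sigma_j$. So a nonnegative weight on one of them matches the coefficient of $t_rt_k$ in $Q$.

After this is done for every such pair, the remaining difference is a combination of the squares $t_r^2$ with $r\ge3$. Given $r$, choose $k\in\{1,2\}$ with $\sigma_k\ne\sigma_r$. On the subspace, $\ip{\phi_j}{t}$ is a nonzero multiple of $t_r$ for both $j=(r,k)$ and $j=(k,r)$. A nonnegative weight on one of them corrects the coefficient of $t_r^2$ and changes nothing else.
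\end{proof}

We can now complete the election. For $r\in[K]$, let $v^{(r)}\in\R^K$ be the last column of $d_rH_{[r]}^{-1}$, padded with zeros. By this definition and Cramer's rule,
\begin{equation}\label{eq:v}
v^{(r)}_r=1,\qquad (Hv^{(r)})_k=0\ \text{ for }k<r,\qquad (Hv^{(r)})_r=d_r.
\end{equation}
Let $M\ge1$ be the maximum of the numbers $1/|d_r|$, the norms $\|v^{(r)}\|_1$, and the $\ell_1$-norms of the rows of $H^{-1}$. Put
\[
G=1+\|f\|_\infty+6\sum_{j\in E}\gamma_j,\qquad
\theta=\frac{\delta}{10G},\qquad \kappa=\frac{\delta}{10M},\qquad
R_r=G\,(5KM^2)^{K+1-r}\quad(r\in[K+1]).
\]
Let $w_1=w_2=0$, and let $w_r=1$ for $r\ge3$. The response functions are
\begin{align*}
\rho_j(s)&=\gamma_j\,\T_4(s)&&\text{for an edge voter }j,\\
\rho_r(s)&=f_r+R_r\,\T_1\Big(\frac{s-\T_{w_r}(s)}{\theta}\Big)&&\text{for a node voter }r.
\end{align*}
These choices determine $P$, $\omega$ and the type distributions through \eqref{eq:param}. An edge voter's response has at most one increasing piece. A node voter's response has two, but she has no mass on the opposite side. Hence every voter's density has at most four nonzero pieces.

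The entries of $H$ are rationals computable in polynomial time. So are the other parameters, which come from linear algebra on $H$, a bounded number of further rounds of arithmetic, and powers with exponent at most $K$. None of them depends on the number of idle voters. We may therefore add polynomially many idle voters so that
\[
\eps=2^{-n^c}\le\Big(\frac{\omega\kappa\theta}{6n}\Big)^2.
\]

Take any $\eps$-approximate BNE of this election, and define $s_j,x_j,\xi,y$ as in Lemma~\ref{lem:lin}. For a node voter that lemma reads $s_r=\sigma_ry_r\pm\theta$. Let $\lambda_r=\T_1((s_r-\T_{w_r}(s_r))/\theta)$. Then
\begin{equation}\label{eq:node}
\xi_r=R_r\lambda_r+f_r+\sum_{j\in E}x_j\phi_{j,r}=R_r\lambda_r\pm G.
\end{equation}
We first show that no node voter is at an end of her range.

\begin{lemma}[No saturation]\label{lem:sat}
For every $r\in[K]$, we have $|s_r|<w_r+\theta$ and $|y_r|\le2$.
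\end{lemma}
\begin{proof}
The first bound implies the second. We prove the first by induction on $r$, so assume $|y_k|\le2$ for all $k<r$.

Write $v=v^{(r)}$. Since $H$ is symmetric, $\kappa\ip{v}{y}=\ip{Hv}{\xi}$. By \eqref{eq:v}, this says
\[
\kappa y_r=d_r\xi_r+\sum_{k>r}(Hv)_k\xi_k-\kappa\sum_{k<r}v_ky_k.
\]
For $k>r$ we have $|(Hv)_k|\le M/2$, and \eqref{eq:node} gives $|\xi_k|\le2R_{r+1}$. The last term is at most $2\kappa M\le M$ in absolute value. Hence
\begin{equation}\label{eq:schur}
\kappa y_r=d_r\xi_r\pm2KMR_{r+1}.
\end{equation}

Suppose that $|s_r|\ge w_r+\theta$. Then $\lambda_r=\sgn(s_r)\in\{-1,1\}$, and so
\[
\lambda_r\sigma_ry_r\ge|s_r|-\theta\ge0.
\]
On the other hand, \eqref{eq:node} gives $\lambda_r\xi_r\ge R_r-G\ge4KM^2R_{r+1}$. Lemma~\ref{lem:pivot} and the choice of $M$ give $\sigma_rd_r\le-1/M$. Multiplying \eqref{eq:schur} by $\lambda_r\sigma_r$, we obtain
\[
\kappa\lambda_r\sigma_ry_r\le-4KMR_{r+1}+2KMR_{r+1}<0,
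\]
a contradiction.
\end{proof}

The numbers $s_r$ can be computed exactly, in polynomial time, from the cutoffs of the equilibrium. The next lemma therefore completes the proof of Theorem~\ref{thm:hard}.

\begin{lemma}[Decoding]
The point $t$ with $t_r=\sigma_r\T_{w_r}(s_r)$ is a $\delta$-stationary point of $Q$.
\end{lemma}
\begin{proof}
We have $t\in[-1,1]^K$ and $t_1=t_2=0$. Lemmas~\ref{lem:lin} and~\ref{lem:sat} give
\[
\|t-y\|_\infty\le2\theta\qquad\text{and}\qquad\|\xi\|_\infty=\kappa\|H^{-1}y\|_\infty\le2\kappa M.
\]
For an edge voter $j$, Lemma~\ref{lem:lin} and $\|\phi_j\|_1\le3/2$ now give $s_j=\sigma_j\ip{\phi_j}{t}\pm4\theta$. In particular $|s_j|\le4$, so
\[
x_j=\gamma_js_j=\sigma_j\gamma_j\ip{\phi_j}{t}\pm4\theta\gamma_j.
\]
Substitute this into \eqref{eq:node} and apply Lemma~\ref{lem:weights}. For $r\ge3$ we get $\xi_r=R_r\lambda_r+\partial_rQ(t)\pm\theta G$. Since $\theta G+2\kappa M\le\delta/2$,
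\[
\partial_rQ(t)=-R_r\lambda_r\pm\delta/2.
\]

If $\lambda_r>0$ then $s_r>1$, and so $\sigma_rt_r=1$. Likewise, if $\lambda_r<0$ then $\sigma_rt_r=-1$. In every case $-\lambda_r\sigma_r(t'-t_r)\ge0$ for all $t'\in[-1,1]$. As $|t'-t_r|\le2$, condition \eqref{eq:stat} follows for $r\ge3$. For $r\in\{1,2\}$ it holds because $\partial_rQ=0$.
\end{proof}

\section{Efficient PTAS}\label{sec:ptas}

The algorithm in this section returns an interim $\eps$-BNE.

\PTAS*

There are four steps. We first restrict each voter to a finite menu of strategies. We then show that a gain is determined by $O(\log(1/\eps))$ values of a generating function. Next we record these values in a short integer sketch that adds up over voters. Finally we search over sketches by dynamic programming. The last three steps follow the approach of \cite{DKS16a,DKS16b}. Throughout, let $\ell=\lceil\ln(100/\eps)\rceil$ and $\eta=\eps/(500n)$.

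\medskip\noindent{\bf Step 1: Rounding cutoffs.\ \ }
The \emph{menu} for $\tau_i^\sigma$ contains the multiples of $\eta$ in $[0,1]$. It also contains the smallest preimage under $F_i^\sigma$ of each multiple of $\eta$ in the range of $F_i^\sigma$. Each voter then has $O(\eta^{-2})$ menu strategies.

\begin{lemma}\label{lem:menu}
Some profile of menu strategies is an interim $(\eps/4)$-BNE.
\end{lemma}
\begin{proof}
Take an interim $0$-BNE and round each cutoff down to its menu. Each cutoff and each coordinate of $p$ moves by at most $\eta$. By Lemma~\ref{lem:std}(1), each gain moves by at most $n\eta$. Finally, $(n+1)\eta\le\eps/4$.
\end{proof}

\medskip\noindent{\bf Step 2: Selecting frequencies.\ \ }
Let the integer $V\in[0,n]$ be a guess for the variance of the margin. Write $\|x\|$ for the distance from a real number $x$ to the nearest multiple of $1/2$. Set
\[
b=\big\lceil2\sqrt{(V+2)\ell}\,\big\rceil+3\ell,\qquad N=3b,\qquad
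Z=\big\{e^{2\pi\ii j/N}:0\le j<N,\ 8(V-2)\|j/N\|^2\le\ell\big\}.
\]
We have $|Z|=O(\ell)$. Indeed, if $V\le\ell$ then $N=O(\ell)$. Otherwise $N=O(\sqrt{V\ell})$, and the selected $j$ satisfy $\|j/N\|=O(\sqrt{\ell/V})$. Call $V$ \emph{large} if $V\ge2+100/\eps^2$.

\begin{lemma}\label{lem:fourier}
Let $S$ be a sum of independent ballots with mean $\mu$, pgf $\Psi$, and $\Var S=V\pm2$. Let $k\in\{-1,0,1\}$.
\begin{enumerate}
\item If $V$ is large or $|\mu|\ge b+1$, then $\Pr[S=k]\le\eps/5$.
\item If $|\mu|\le b+3$, then $\Pr[S=k]=\frac1N\sum_{z\in Z}z^{-k}\Psi(z)\pm\eps/25$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be a ballot with pgf $q$, let $X'$ be an independent copy, and put $P_d=\Pr[|X-X'|=d]$. Then $\Var X=P_1/2+2P_2$, and
\[
1-|q(e^{2\pi\ii x})|^2=2P_1\sin^2(\pi x)+2P_2\sin^2(2\pi x)\ge\Var X\cdot\sin^2(2\pi x)\ge16\|x\|^2\Var X.
\]
Multiplying over the ballots gives
\begin{equation}\label{eq:decay}
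|\Psi(e^{2\pi\ii x})|\le\exp(-8\|x\|^2\Var S).
\end{equation}
Also, Bernstein's inequality gives
\begin{equation}\label{eq:tail}
\Pr[|S-\mu|\ge b]\le2\exp\Big(-\frac{b^2}{2\Var S+4b/3}\Big)\le2e^{-\ell}\le\frac{\eps}{50}.
\end{equation}

If $V$ is large, integrating \eqref{eq:decay} over $[0,1]$ gives $\Pr[S=k]\le2/\sqrt{\Var S}\le\eps/5$. If $|\mu|\ge b+1$, the same bound follows from \eqref{eq:tail}. This proves the first claim.

For the second claim, the average of $z^{-k}\Psi(z)$ over all $N$-th roots of unity is $\Pr[S\equiv k\bmod N]$. Every integer other than $k$ in this residue class is at distance at least $2b-4\ge b$ from $\mu$. By \eqref{eq:tail}, these integers have total probability at most $\eps/50$. By \eqref{eq:decay}, dropping the roots outside $Z$ changes the average by at most $e^{-\ell}\le\eps/100$.
\end{proof}

\medskip\noindent{\bf Step 3: Sketching ballots.\ \ }
We want to estimate the gains against a family of ballots from a statistic that is additive. The statistic for all voters but one can then be obtained by subtraction.

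\begin{lemma}\label{lem:sketch}
For each $V$ there are a map $\sk$ from ballot distributions to integer vectors, a box $\mathcal B$ of $\poly(n)\cdot(1/\eps)^{O(\ell)}$ integer vectors, and functions $\hat\pi^+,\hat\pi^-$ on $\mathcal B$ with the following properties. The first coordinate of $\sk(X)$ is $\lfloor n\Var X\rfloor$. Moreover, let $S$ be a sum of at most $n$ independent ballots, and let $D$ be the sum of their sketches.
\begin{enumerate}
\item If $\Var S\le V+2$, then $D\in\mathcal B$.
\item If $\Var S=V\pm2$, then $\hat\pi^\sigma(D)=\frac12\Pr[S\in\{0,-\sigma\}]\pm\eps/4$.
\end{enumerate}
All these maps are computable in time polynomial in $n$, $1/\eps$ and the length of their argument.
\end{lemma}
\begin{proof}
The first two coordinates of $\sk(X)$ are $\lfloor n\Var X\rfloor$ and $\lfloor n\,\mathbb E X\rfloor$. If $V$ is large, we use no further coordinates and set $\hat\pi^\sigma=0$. This is correct by Lemma~\ref{lem:fourier}(1). So assume $V=O(\eps^{-2})$, and put $\nu=\eps/(500(V+2))$.

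Call a ballot \emph{light} if its variance is at most $\nu$, and \emph{heavy} otherwise. The two kinds use separate blocks of further coordinates, and each is zero on the other's block. For a ballot $X$ with pgf $q$, these coordinates define an approximation $\tilde q$ with $|\tilde q|\le1$ on $Z$.

For a light ballot, let $a$ be a most likely value. With $X'$ an independent copy, we have $\Pr[X\ne a]\le\Pr[X\ne X']\le2\Var X$. Write
\[
q(z)=z^a(1+w(z)),\qquad w(z)=\sum_{d\in\{\pm1,\pm2\}}\Pr[X=a+d]\,(z^d-1).
\]
On the unit circle, $\operatorname{Re}w\le0$ and $|w|\le4\Var X$. Hence $|1+w-e^w|\le|w|^2/2\le8\nu\Var X$. The sketch records $a$ and the four integers $\lfloor\Pr[X=a+d]/\eta\rfloor$. Let $\tilde w$ be $w$ with the four probabilities rounded in this way, and let $\tilde q=z^ae^{\tilde w}$. The exponential is $1$-Lipschitz on the left half-plane, so $|q-\tilde q|\le8\nu\Var X+8\eta$.

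For a heavy ballot, the sketch records two integers $k_z,l_z\in[0,\nu^{-4}]$ for each $z\in Z$. They are chosen so that $\tilde q(z)=\exp(\nu^2(-k_z+\ii l_z))$ is within $3\nu^2$ of $q(z)$. To find them, round $\log q(z)$, or take $k_z=\lfloor\nu^{-4}\rfloor$ if $|q(z)|\le\nu^2$.

If $\Var S\le V+2$, there are at most $(V+2)/\nu$ heavy ballots. So the $2|Z|$ heavy coordinates of $D$ are at most $\poly(1/\eps)$. The other seven coordinates are at most $\poly(n/\eps)$ in absolute value. These bounds define $\mathcal B$ and prove the first property.

The vector $D$ determines the product $\tilde\Psi(z)$ of all the $\tilde q(z)$, for each $z\in Z$. All factors have modulus at most $1$, so the pgf $\Psi$ of $S$ satisfies
\[
|\Psi(z)-\tilde\Psi(z)|\le8\nu(V+2)+8n\eta+3\nu(V+2)\le\eps/25.
\]
The vector $D$ also gives an estimate $\hat\mu=\mathbb E S\pm1$. If $|\hat\mu|>b+2$, set $\hat\pi^\sigma(D)=0$. Otherwise let $\hat\pi^\sigma(D)$ be a rational within $\eps/20$ of the real part of $\frac1{2N}\sum_{z\in Z}(1+z^\sigma)\tilde\Psi(z)$. By Lemma~\ref{lem:fourier}, the error is at most $\eps/5$ in the first case and at most $2\eps/25+\eps/20$ in the second.
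\end{proof}

\medskip\noindent{\bf Step 4: Searching over sketches.\ \ }
Enumerate all $V$, and all $D\in\mathcal B$ whose first coordinate lies in $[nV,n(V+1))$. Consider a menu strategy $\tau_i$ of voter $i$ with ballot $X_i$. Call it \emph{admissible} if $D-\sk(X_i)\in\mathcal B$ and
\[
\tau_i^\sigma=\hat\pi^\sigma\big(D-\sk(X_i)\big)\pm\eps/2\qquad\text{for both }\sigma.
\]
A dynamic program over the voters, whose state is a partial sum in $\mathcal B$, looks for admissible strategies with sketches summing to $D$. The algorithm returns the first profile found.

\begin{lemma}
The algorithm returns a profile, and this profile is an interim $\eps$-BNE.
\end{lemma}
\begin{proof}
Consider any profile whose sketches sum to an enumerated $D$. Its margin has variance in $[V,V+2)$, and removing one ballot lowers the variance by at most $1$. By Lemma~\ref{lem:sketch}, all partial sums of its sketches lie in $\mathcal B$, and
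\begin{equation}\label{eq:est}
\hat\pi^\sigma\big(D-\sk(X_i)\big)=\pi_i^\sigma(p)\pm\eps/4\qquad\text{for all }i\text{ and }\sigma.
\end{equation}
If its strategies are admissible, it is therefore an interim $(3\eps/4)$-BNE.

Now take the profile from Lemma~\ref{lem:menu}. Let $V$ be the integer part of $\frac1n\sum_i\lfloor n\Var X_i\rfloor$, and let $D=\sum_i\sk(X_i)$. This pair is enumerated. By \eqref{eq:est}, all strategies of the profile are admissible for it, so the dynamic program succeeds.
\end{proof}

For each of the $n+1$ values of $V$, the search takes time $|\mathcal B|^2\cdot\poly(L/\eps)$. The total is $\poly(L)\cdot(1/\eps)^{O(\ell)}$, which proves Theorem~\ref{thm:ptas}.

\appendix
\section{Missing proof from Section~\ref{sec:pre}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:std}]
(1) The ballots of voter $j$ under $p$ and $p'$ can be coupled so that they differ with probability at most $\sum_\sigma|p_j^\sigma-(p')_j^\sigma|$. By a union bound, the probability of any event changes by at most $\|p-p'\|_1$. A gain is half the probability of an event.

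(2) Consider the map from $[0,1]^{2n}$ to itself that sends a profile of cutoffs to its vector of gains. At a rational point it can be evaluated exactly in polynomial time, by multiplying generating functions. By (1), it is Lipschitz in the maximum norm, with constant $n$ times the largest density. Brouwer's theorem gives a fixed point, which is an interim $0$-BNE. An interim $\eps$-BNE is a point that the map moves by at most $\eps$. For a polynomial-time computable self-map of the cube whose Lipschitz constant has polynomial bit length, finding such a point is in PPAD \cite[Proposition~2.2]{EY10}.

(3) The types of voter $i$ with side $\sigma$ and cost between $\tau_i^\sigma$ and $\pi_i^\sigma(p)$ take the wrong action. Their total mass is $m=|p_i^\sigma-F_i^\sigma(\pi_i^\sigma(p))|$, and a type with cost $c$ loses $|c-\pi_i^\sigma(p)|$. Since the density is at most $4$, the expected loss is at least $\int_0^{m/4}4x\,dx=m^2/8$. Hence $m\le\sqrt{8\eps}$.
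\end{proof}

\end{document}
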